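\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\PE}{\mathit{PE}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\wgt}{\mathit{wgt}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\spnewtheorem{mythm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{myprop}[mythm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{mylem}[mythm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{mycor}[mythm]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{myex}[mythm]{Example}{\bfseries}{\rmfamily}

\begin{document}
\title{The Complexity of Partial and Conditional Expectations in Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

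\begin{abstract}
Maximal partial and conditional expected accumulated weights in Markov decision processes (MDPs) with integer weights are known to be approximable in exponential time. Comparing them exactly with a rational threshold is known to be Positivity-hard, and decidability has been open. We settle the complexity of both tasks. The threshold problems are undecidable, even if all weights are $-1$, $0$ or $1$. The same holds for optimal termination probabilities of one-counter MDPs. Approximation up to an error of $\epsilon$ is possible in space polynomial in the size of the MDP, the largest absolute weight and $\log(1/\epsilon)$. It is PSPACE-complete for unary weights and EXPTIME-complete for binary weights. Both lower bounds hold for every fixed $\epsilon$ and for non-negative weights.
\end{abstract}

\section{Introduction}

The classical stochastic shortest path problem asks for the optimal expected weight that an MDP accumulates on its way to a goal state. It admits only schedulers that reach the goal almost surely, and it can be solved in polynomial time \cite{BT91,lics18}. Two variants admit schedulers that may miss the goal. The \emph{partial expectation} counts the unsuccessful paths with weight $0$. The \emph{conditional expectation} conditions on success.

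For non-negative weights, both optima are computable in exponential time \cite{chen13,tacas17}, and the threshold problems are PSPACE-hard \cite{tacas17,icalp20}. For integer weights, Piribauer and Baier \cite{PB19} showed that the optima can be irrational. Their main theorem states that finite optima can be approximated up to an absolute error $\epsilon$ in time exponential in the size of the MDP and polynomial in $\log(1/\epsilon)$. They later proved that the threshold problems are at least as hard as the Positivity problem for linear recurrence sequences \cite{icalp20,PB24}. This leaves two questions: can approximation be done with fewer resources, and can it be replaced by exact comparison?

A scheduler sees the accumulated weight, but the MDP has no means of testing it. Our lower bounds start from the observation that optimal values nevertheless react to individual weights.

\begin{myex}\label{ex:kink}
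Suppose that weight $w$ has been accumulated and the scheduler may either move to the goal or give up. This choice is worth $[w]^+=\max(w,0)$. If it is preceded by a step of weight $+1$ or $-1$, each taken with probability $p/2$, the value becomes
\[
G_p(w)=(1-p)[w]^++\tfrac p2\bigl([w+1]^++[w-1]^+\bigr)=[w]^++\tfrac p2\,\one[w=0].
\]
So we obtain a test for $w=0$, on top of the \emph{offset} $[w]^+$. Offsets are unavoidable because optimal values are convex in $w$. The difficulty in a reduction is to keep the offset known while the tests drive a long computation.
\end{myex}

\para{Contributions.}
In the \emph{$\epsilon$-gap problem}, we are given an MDP with finite optimal value $v$ and a rational $\theta$ with $|v-\theta|\ge\epsilon$, and we have to decide whether $v>\theta$. This is the decision version of approximation.

\begin{mythm}\label{thm:main}
The following holds for maximal partial expectations and for maximal conditional expectations.
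\begin{enumerate}
\item[(a)] Deciding $v\bowtie\theta$ is undecidable. It is $\Sigma^0_1$-complete for ${\bowtie}\in\{<,>\}$ and $\Pi^0_1$-complete for ${\bowtie}\in\{\le,=,\ge\}$, even for weights in $\{-1,0,1\}$.
\item[(b)] A finite value $v$ can be approximated up to an absolute error $\epsilon$ in space polynomial in the size of the MDP, the largest absolute weight, and $\log(1/\epsilon)$.
\item[(c)] For every fixed $\epsilon>0$, the $\epsilon$-gap problem is EXPTIME-complete for binary weights and PSPACE-complete for unary weights. Hardness holds already for non-negative weights and for weights in $\{0,1\}$, respectively.
\end{enumerate}
\end{mythm}

Thus the theorem of \cite{PB19} can be improved to polynomial space for unary weights (Section~\ref{sec:space}). In general, its exponential running time is necessary (Section~\ref{sec:hard}), and it has no exact counterpart (Section~\ref{sec:undec}). We also obtain that the threshold problems for non-negative weights are EXPTIME-complete, that optimal schedulers need not be eventually periodic (a question raised in \cite{PB19}), and that the threshold problems for one-counter MDPs and energy objectives are undecidable.

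\para{Related work.}
The closest work is the Positivity-hardness result of \cite{icalp20,PB24}. From it we take the encoding of a recurrence in differences of optimal values at successive weights, and the initial geometric choice of a weight. Balaji et al.\ \cite{balaji19} proved that finite-horizon value iteration is EXPTIME-complete. We use their method of replacing subtraction by a common offset, which they attribute to Allender et al. Their reduction compares two actions, so the offset may remain unknown. A threshold problem requires the offset to sum to a known rational number. The main new step in part~(a) achieves this for a universal computation. Simulating machines by piecewise linear recurrences is classical, see e.g.\ \cite{SS95}.

Termination in one-counter MDPs was studied in \cite{soda10}. Optimal termination probabilities can be approximated \cite{BBEK13}, and their threshold problem is Positivity-hard \cite{PB24}. Guilmant et al.\ \cite{solvency26} recently found aperiodic optimal strategies in solvency games.

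Haase and Kiefer \cite{HK15} proved EXPTIME-hardness for probabilities of weight constraints. Such reductions from games produce doubly exponentially small gaps. We obtain large gaps from the interactive proofs of Goldwasser, Kalai and Rothblum \cite{GKR15}. Our PSPACE-hardness proof uses the theorem of Cai and Furst \cite{CF91}, following G\"oller and Lohrey's use of serializability for one-counter processes \cite{GL10}. It also uses iterated folding, familiar from rectifier networks \cite{yarotsky17}.

\section{Preliminaries}

\para{Markov decision processes.}
We use the notation of \cite{PB19}. An MDP $\cM=(S,\mathit{Act},P,\sinit,\wgt)$ has finitely many states and actions, rational probabilities given in binary, and weights $\wgt(s,\alpha)\in\mathbb Z$. The states $\goal$ and $\fail$ are absorbing with weight $0$. All states are reachable, and those that cannot reach $\goal$ are merged into $\fail$. Schedulers may use history and randomization. An \emph{end component} is a strongly connected sub-MDP. We call $\cM$ \emph{stopping} if $\goal$ and $\fail$ are its only end components.

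\para{Partial and conditional expectations.}
For a bias $b$, let $\PE^\sched_s[b]$ be the expectation, under the scheduler $\sched$ from $s$, of the random variable that equals $b$ plus the accumulated weight on paths reaching $\goal$, and $0$ on other paths. Let $\CE^\sched_s=\PE^\sched_s[0]/\Pr^\sched_s(\Diamond\goal)$ if the denominator is positive. The superscript $\sup$ denotes the supremum over schedulers. We omit $b=0$ and $s=\sinit$. Finiteness of $\PE^{\sup}$ and $\CE^{\sup}$ is decidable in polynomial time \cite{PB19}.

\para{Gadgets.}
We identify a state with its value function and write $s(w)=\PE^{\sup}_s[w]$. Thus $\goal(w)=w$ and $\fail(w)=0$. We specify MDPs by their Bellman equations
\[
s(w)=\max_\alpha\sum\nolimits_i p_{\alpha,i}\; t_{\alpha,i}(w+k_{\alpha,i}),
\]
where each summand stands for an intermediate state that adds the weight $k_{\alpha,i}$ and moves to $t_{\alpha,i}$. All MDPs in our reductions are stopping. Their absorption times therefore have exponential tails, uniformly over schedulers. Hence the value functions are the unique solution of the equations that grows at most linearly.

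For rationals $0<a\le1$ and $b\ge0$, the \emph{exit} $aw+b$ is the following gadget. With probability $1-a$ it moves to $\fail$. Otherwise it adds the weight $1$ a geometrically distributed number of times, with mean $b/a$, and moves to $\goal$. Its value is $aw+b$.

The next lemma allows us to prove all lower bounds for partial expectations only.

\begin{mylem}\label{lem:transfer}
Given a stopping MDP with $\PE^{\sup}=v$ and a rational $\theta\ge0$, one can construct in polynomial time a stopping MDP in which $\CE^{\sup}-\theta$ lies between $(v-\theta)/2$ and $v-\theta$. All new weights are $0$ or $1$.
\end{mylem}
\begin{proof}
Replace the old goal by the exit $w+\theta$. Add an initial state that moves to $\sinit$ or to the new goal, with probability $1/2$ each. A scheduler with partial expectation $x$ and goal probability $p$ in the old MDP has conditional expectation $\theta+(x-\theta)/(1+p)$ in the new one, and $1\le 1+p\le2$. \qed
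\end{proof}

\section{Undecidability of the Threshold Problems}\label{sec:undec}

We prove Theorem~\ref{thm:main}(a) in two steps. First we show that an MDP can evaluate a discounted sum along a piecewise linear recurrence, provided that every maximum in the recurrence enters the sum with a positive coefficient. Then we design a recurrence that simulates a counter machine and whose sum telescopes.

\para{Evaluating recurrences.}
We apply $[\cdot]^+$ to vectors componentwise.

\begin{myprop}\label{prop:sim}
Let $C\in\mathbb Q^{m\times k}$, $\ell\in\mathbb Q^k$ and $\kappa\in\{1,2\}^m$. Let $K$ be a positive integer that bounds the $1$-norms of $\ell$ and of the rows $C_j$, and let $\gamma=1/(32mK)$. For rational $B\in[0,2]^{k\times m}$ and $x_0\in[0,1]^k$, define
\[
y_n=[Cx_n]^+,\qquad x_{n+1}=By_n,\qquad f_n=\kappa\cdot y_n+\ell\cdot x_n .
\]
One can construct a stopping MDP with weights in $\{-1,0,1\}$ such that
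\[
\PE^{\sup}=\frac34+\frac\gamma6\sum_{n\ge0}\gamma^nf_n .
\]
\end{myprop}

\begin{proof}
The main states are $o$ and $i^+,i^-$ for $1\le i\le k$. For $a\in\mathbb Q^k$ with $\|a\|_1\le1$, let $\langle a\rangle$ be a state that moves to $i^+$ or $i^-$, according to the sign of $a_i$, with probability $|a_i|$. With the remaining probability it moves to $o$. Put
\[
l=\langle\ell/K\rangle,\qquad r_j(w)=\max\bigl(o(w),\langle C_j/K\rangle(w)\bigr)\quad(1\le j\le m).
\]
Let $\mu=1/(8m)$. Set $\beta_{o,j}=0$ and $p_o=1/2$, and set $\beta_{i^\pm,j}=\pm B_{ij}/2$ and $p_{i^\pm}=(1\pm x_{0,i})/2$. With $G_p$ from Example~\ref{ex:kink}, each main state $s$ is defined by
\begin{equation}\label{eq:main}
s(w)=\tfrac12G_{p_s}(w)+\mu\, l(w{-}1)+\sum_{j=1}^m\mu(\kappa_j+\beta_{s,j})\,r_j(w{-}1)+\nu_s\,o(w{-}1).
\end{equation}
Here $\nu_s$ is chosen so that the coefficients sum to $1$. They are all non-negative, since $0\le\kappa_j+\beta_{s,j}\le3$ and $\mu(1+3m)\le1/2$. The initial state satisfies $\sinit(w)=\frac12o(w)+\frac12\sinit(w+1)$. The MDP is stopping.

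From a main state with weight $w<0$, the weight never becomes positive, and the scheduler can always give up. So all main states, and hence $l$ and the $r_j$, have value $0$ for $w<0$. Put $\varepsilon_n=(2\gamma)^n/8$. We claim that for $n\ge0$,
\begin{equation}\label{eq:inv}
i^\pm(n)=o(n)\pm\varepsilon_nx_{n,i}.
\end{equation}
For $n=0$, equation \eqref{eq:main} gives $s(0)=p_s/4$. This proves the claim and shows $o(0)=1/8$. If \eqref{eq:inv} holds for $n$, then
\[
l(n)=o(n)+\varepsilon_n\,\ell\cdot x_n/K,\qquad r_j(n)=o(n)+\varepsilon_n\,y_{n,j}/K .
\]
Since $G_p(n+1)=n+1$ and $\mu/K=4\gamma$, equation \eqref{eq:main} yields
\[
s(n+1)=\tfrac{n+1}2+\tfrac12o(n)+4\gamma\varepsilon_n\Bigl(f_n+\sum\nolimits_j\beta_{s,j}y_{n,j}\Bigr).
\]
The last sum is $0$ for $s=o$ and $\pm x_{n+1,i}/2$ for $s=i^\pm$. This proves \eqref{eq:inv} for $n+1$.

As $o(n)$ grows at most linearly, $Z=\sum_n2^{-n}o(n)$ converges. Summing the recurrence for $o$ gives $Z=\frac18+1+\frac Z4+\frac\gamma4\sum_n\gamma^nf_n$. Finally, $\PE^{\sup}=Z/2$. \qed
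\end{proof}

\para{Sweeping machines.}
The coefficients $\kappa_j$ must be positive, so every successful zero test of a simulated machine contributes to the sum. We use machines for which the time of the next such contribution is known in advance.

A \emph{sweeping machine} has a finite set $Q$ of states, maps $\delta,\delta_0:Q\to Q$ and $e:Q\to\{0,1,2,3\}$, and two counters. It starts in $(q_0,1,0)$ and moves by
\[
(q,c,d)\mapsto
\begin{cases}
(\delta(q),\,c-1,\,d+e(q))&\text{if }c>0,\\
(\delta_0(q),\,d,\,0)&\text{if }c=0.
\end{cases}
\]
We require that $d\ge1$ whenever $c=0$. The machine \emph{halts} if it visits a designated state $h$, where $\delta(h)=\delta_0(h)=h$ and $e(h)=1$. Its run $(q_n,c_n,d_n)_{n\ge0}$ is infinite in any case.

Halting of sweeping machines is $\Sigma^0_1$-hard. Indeed, store the counters $a,b$ of a two-counter machine \cite{minsky67} as $r=2^a3^b$, and consider a sweep from $(q,r,0)$ to the next exchange of counters. By counting steps modulo $2$ or $3$ in $Q$, a sweep can copy $r$ and test its divisibility by $2$ or $3$. It can also multiply $r$ by $2$ or $3$, or divide a multiple of $2$ or $3$ by that number.

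Let $b_n=\one[c_n=0]$. The times with $b_n=1$ are $n_0=1$ and $n_{i+1}=n_i+1+d_{n_i}$. For every $0<\gamma<1$ we therefore have
\begin{equation}\label{eq:prepay}
\sum_{n\ge0}\gamma^nb_{n+1}=1+\sum_{i\ge0}\gamma^{n_i+d_{n_i}}=1+\sum_{n\ge0}\gamma^n\,b_n\gamma^{d_n}.
\end{equation}
A recurrence that maintains $\gamma^{d_n}$ can thus cancel the contribution of each zero test one sweep before it occurs.

\begin{myprop}\label{prop:machine}
Given a sweeping machine and $\sigma\in\{-1,1\}$, one can compute data as in Proposition~\ref{prop:sim} such that
\[
\sum_{n\ge0}\gamma^nf_n=1+\sigma\sum_{n:\,q_n=h}\gamma^n .
\]
\end{myprop}

\begin{proof}
The vector $x_n$ has the coordinate $b=b_n$ and, for each $q\in Q$, the four coordinates
\[
(s_q,u_q,v_q,z_q)=\one[q_n=q]\cdot(1,\,2^{-c_n},\,2^{-d_n},\,\gamma^{d_n}).
\]
All coordinates lie in $[0,1]$. The linear forms $s=\sum_qs_q$ and $u=\sum_qu_q$ have the values $1$ and $2^{-c_n}$. Let $\xi$ range over the $4|Q|$ coordinates other than $b$. The vector $y_n=[Cx_n]^+$ consists of
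\[
\xi'=[\xi-b]^+=(1-b)\xi,\qquad \xi''=[\xi+b-s]^+=b\xi,\qquad \hat b=[4u-s-3b]^+ .
\]
We have $\hat b=\one[c_n=1]=b_{n+1}$. The second equality uses that $c_n=0$ implies $c_{n+1}=d_n\ge1$. The four coordinates of $x_{n+1}$ that belong to $p\in Q$ are
\[
\sum_{q:\,\delta(q)=p}\bigl(s_q',\,2u_q',\,2^{-e(q)}v_q',\,\gamma^{e(q)}z_q'\bigr)
+\sum_{q:\,\delta_0(q)=p}\bigl(s_q'',\,v_q'',\,s_q'',\,s_q''\bigr).
\]
Hence $x_{n+1}=By_n$ for a matrix $B$ with entries in $[0,2]$. Define
\[
f_n=2\sum\nolimits_\xi(\xi'+\xi''-\xi)+\hat b-\sum\nolimits_qz_q''+\sigma s_h .
\]
The coordinates $\hat b$ and $z_q''$ have coefficient $1$, and all other coordinates of $y_n$ have coefficient $2$. So $f_n$ has the required form. Neither $C$ nor $\ell$ depends on $\gamma$. We can therefore choose $K$ first, then $\gamma=1/(32mK)$, and then $B$.

Since $\xi'+\xi''=\xi$, we have $f_n=b_{n+1}-b_n\gamma^{d_n}+\sigma\one[q_n=h]$. Now apply \eqref{eq:prepay}. \qed
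\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(a)]
Combine the two propositions and let $\theta=3/4+\gamma/6$. If the machine does not halt, then $\PE^{\sup}=\theta$. If it halts, then $\PE^{\sup}-\theta$ is non-zero and has the sign $\sigma$, which we may choose. This gives all lower bounds for partial expectations. Lemma~\ref{lem:transfer} transfers them to conditional expectations. The upper bounds hold because the values can be approximated to any precision \cite{PB19}. \qed
\end{proof}

\para{Consequences.}
A deterministic scheduler is \emph{weight-based} if its choice depends only on the state and the accumulated weight. Optimal schedulers of this kind exist \cite{PB19}.

\begin{mycor}
There is an MDP with a state in which the choice of every optimal weight-based deterministic scheduler for the partial expectation is not an eventually periodic function of the weight.
\end{mycor}
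\begin{proof}
Take a machine that doubles its counter in every sweep, and the state $r_j$ that belongs to $\hat b$. Under every scheduler, $r_j$ is reached with each weight $n\ge0$ with positive probability. Moving to $o$ is strictly worse than the alternative if $c_n=1$, and strictly better if $c_n\ge3$. The first case occurs infinitely often, and the second on arbitrarily long intervals. \qed
\end{proof}

A \emph{one-counter MDP} has weights in $\{-1,0,1\}$ and terminates when the accumulated weight becomes negative. Avoiding termination is the \emph{energy objective}.

\begin{mycor}
For each ${\bowtie}\in\{<,\le,=,\ge,>\}$, the $\bowtie$-threshold problem is undecidable for the maximal termination probability of one-counter MDPs. The same holds for the maximal probability of the energy objective, and hence for the minimal termination probability.
\end{mycor}
\begin{proof}
Let the value be the maximal probability of the energy objective, or the maximal termination probability minus $1$. In both cases it is $0$ for $w<0$. In \eqref{eq:main}, replace $G_p$ by a gadget that takes one step of weight $-1$ or $0$ into an absorbing state. The weight $-1$ has probability $1-p$ in the first case and $p$ in the second. For $w\ge0$, this gadget has the value $\one[w\ge1]+p\one[w=0]$ or $-1+p\one[w=0]$, respectively.

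The induction for \eqref{eq:inv} goes through with $\varepsilon_n=(2\gamma)^n/4$, with $o(0)=\pm1/4$, and with $\pm1/2$ in place of $(n+1)/2$. The sign is $+$ in the first case and $-$ in the second. In both cases the maximal probability comes out as $\frac12+\frac\gamma3\sum_n\gamma^nf_n$. Apply Proposition~\ref{prop:machine}. \qed
\end{proof}

\section{Approximation in Polynomial Space}\label{sec:space}

We prove Theorem~\ref{thm:main}(b). The idea is to introduce a very small discount. The discounted Bellman equations tolerate rounding, and a solution can be guessed and checked one weight at a time.

Let $W\ge1$ bound the absolute weights. We use the preprocessing of \cite{lics18,PB19}. As we need a bound on the weights that it creates, Appendix~\ref{app:pre} contains a proof.

\begin{mylem}\label{lem:pre}
If $\PE^{\sup}$ is finite, $\cM$ can be transformed in polynomial time so that all values $\PE^{\sup}_s[b]$ are preserved, all absolute weights are at most $W'=(|S|+1)W$, and all end components other than $\goal$ and $\fail$ have negative maximal mean payoff.
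\end{mylem}

Assume that $\cM$ has this form and that $\sinit\notin\{\goal,\fail\}$. Fix a rational bias $b$ and $0<\epsilon<1$. Call a number \emph{moderate} if it is computable in time polynomial in the size of $\cM$, the length of $b$, and $\log(1/\epsilon)$. Let $\tau$ be the time at which $\goal$ or $\fail$ is reached. Let $X$ be the random variable that defines $\PE[b]$, and put $X_\eta=(1-\eta)^\tau X$.

\begin{myprop}\label{prop:discount}
There is a moderate $\eta\in(0,1)$ such that $\sup_\sched\E^\sched X_\eta$ differs from $\PE^{\sup}[b]$ by at most $2\epsilon$.
\end{myprop}

\begin{proof}
The mean payoffs of the end components stay negative if a small $t>0$ is added to all weights. The classical stochastic shortest path problem with target $\{\goal,\fail\}$ then has a finite value vector $u$ \cite{BT91}. It vanishes on the target, and for all other states $s$ and enabled actions $\alpha$ it satisfies
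\[
u_s\ge t+\wgt(s,\alpha)+\sum\nolimits_{s'}P(s,\alpha,s')u_{s'} .
\]
Linear programming finds a moderate solution $(t,u)$ of these constraints with $0<t\le1$. Let $s_n$ and $w_n$ be the state and the weight after $n$ steps. Under every scheduler, $Y_n=w_n+u_{s_n}+t\min(n,\tau)$ is a supermartingale whose increments are bounded by $W'+2\|u\|_\infty+1$. If $\tau=n$ and $X>0$, then $Y_n-Y_0\ge tn-|b|-\|u\|_\infty$. By Azuma's inequality there is a moderate $C\ge|b|+W'$ such that, for all schedulers,
\[
\Pr(\tau=n,\ X>0)\le e^{-n/C}\qquad(n\ge C).
\]
Note that $|X|\le C\tau$. Choose a moderate integer $T\ge C$ with $\sum_{n>T}Cne^{-n/C}\le\epsilon$.

Given $\sched$, let $\sched'$ follow $\sched$ up to the first time $n\ge T$ at which the state belongs to an end component, and then stay in this component forever. This only replaces the payoffs of some paths with $\tau>T$ by $0$. So it decreases each of $\E X$ and $\E X_\eta$ by at most $\epsilon$.

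Let $p_0$ be the least positive transition probability. From every state and under every scheduler, a state of an end component is reached within $|S|$ steps with probability at least $p_0^{|S|}$. Hence $\E^{\sched'}(\tau^2\one[\Diamond\goal])\le C'$ for a moderate $C'\ge1$ that does not depend on $\sched$. Since $|X-X_\eta|\le\eta\tau|X|$, we get $|\E^{\sched'}X-\E^{\sched'}X_\eta|\le\eta CC'$. Take $\eta=\epsilon/(CC')$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
Choose a moderate integer $R$ such that $Cn(1-\eta)^n\le\epsilon$ for all $n>R/W'$. Giving payoff $0$ to the paths whose weight leaves $[-R,R]$ changes $X_\eta$ by at most $\epsilon$. The resulting optimal values $x(s,w)$ are $0$ for $|w|>R$. For $|w|\le R$, they satisfy $x(\goal,w)=w+b$, $x(\fail,w)=0$, and otherwise
\[
x(s,w)=(1-\eta)\max_\alpha\sum\nolimits_{s'}P(s,\alpha,s')\,x\bigl(s',w+\wgt(s,\alpha)\bigr).
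\]
These equations define a $(1-\eta)$-contraction in the maximum norm.

For $w=-R,\dots,R$ in turn, guess values $\tilde x(s,w)\in\eta\epsilon\mathbb Z$ of absolute value at most $R+|b|+1$. Check that all equations hold up to an error of $\eta\epsilon$. Only $2W'+1$ consecutive weights have to be stored at any time. Rounding $x$ gives a guess that passes all checks. By contraction, every guess that passes is within $\epsilon$ of $x$. By Savitch's theorem, we can find the least value of $\tilde x(\sinit,0)$ among the passing guesses deterministically within the claimed space. It is within $4\epsilon$ of $\PE^{\sup}[b]$.

For conditional expectations we use the binary search of \cite{PB19}. By \cite[Sect.~3]{PB19}, we may assume that all schedulers reach $\goal$ with probability at least some moderate $p>0$. The weights added by that transformation are weights of simple paths of $\cM$, so they are bounded by $|S|W$. An interval that contains $\CE^{\sup}$ is computable in polynomial time \cite[Sect.~5]{PB19}. We have $\PE^\sched[-\theta]=\Pr^\sched(\Diamond\goal)(\CE^\sched-\theta)$. So $\PE^{\sup}[-\theta]$ has the sign of $\CE^{\sup}-\theta$, and its absolute value is at least $p\,|\CE^{\sup}-\theta|$. Hence polynomially many approximations of $\PE^{\sup}[-\theta]$ with error $p\epsilon/4$ suffice. \qed
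\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

The upper bounds in Theorem~\ref{thm:main}(c) follow from \cite{PB19} and from part~(b). For the lower bounds, Lemma~\ref{lem:transfer} lets us restrict attention to partial expectations with positive thresholds. In both reductions, the scheduler makes \emph{claims} about the accumulated weight, and each claim is checked with a small probability. The value is a known offset minus an expected loss for false claims.

\para{Binary weights.}
A \emph{verifier} has a finite control, which includes the head position, and $N$ binary tape cells, initially $0$. In a non-final control state with head position $i\in\{0,\dots,N-1\}$, a prover who sees the whole history selects a move. A move consists of the bit $\sigma$ that it requires in cell $i$, the bit $\sigma'$ that it writes, and a rational distribution over next control states. There is a move for each $\sigma$. The final states are $\mathit{acc}$ and $\mathit{rej}$.

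The following is the exponential-time version of a result in \cite{GKR15}. We recall the protocol in Appendix~\ref{app:gkr}.

\begin{mylem}\label{lem:gkr}
Let $L\in\mathrm{EXPTIME}$. From a word $x$ one can compute in polynomial time a verifier, with $N$ in unary, and a power of two $T$ in binary, such that all computations end within $T$ moves. If $x\in L$, some prover reaches $\mathit{acc}$ with probability $1$. If $x\notin L$, every prover reaches $\mathit{acc}$ with probability at most $1/2$.
\end{mylem}

\begin{myprop}\label{prop:exp}
For every fixed $\epsilon>0$, the $\epsilon$-gap problem for partial expectations is EXPTIME-hard in stopping MDPs with non-negative weights.
\end{myprop}

\begin{proof}
We store the tape in the lowest $N$ binary digits of the weight $w$. A move $\alpha$ has the positive weight $a_\alpha=2^N+(\sigma'-\sigma)2^i$ and makes the claim $\varphi_\alpha$ that digit $i$ of $w$ is $\sigma$. Put $A=2^{N+1}$, $H=4TA$ and $\eta=1/(2T)$. Note that $a_\alpha<A$.

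\emph{Checking a claim.} The function $h_J(w)=\max(w,(w+J)/2)$ is a choice between two exits. As in Example~\ref{ex:kink},
\[
\tfrac12(h_{J-1}+h_{J+1})(w)=h_J(w)+\tfrac14\one[w=J].
\]
Let $J=H-1$, and let $\varphi$ be a claim about one digit, or one of the constants \emph{true} and \emph{false}. The gadget $D_\varphi$ draws $k\in\{0,\dots,H-1\}$ uniformly, digit by digit, and adds it to the weight. The digits of $J-k$ are the complements of those of $k$, so the gadget can remember whether $J-k$ satisfies $\varphi$. If so, it continues with $\frac12(h_{J-1}+h_{J+1})$, and otherwise with $h_J$. For $w\ge0$ we obtain
\[
D_\varphi(w)=Q(w)-\frac{\one[w\ge H\text{ or }\neg\varphi(w)]}{4H},\qquad
Q(w)=\frac1{4H}+\frac1H\sum_{k=0}^{H-1}h_J(w+k).
\]

\emph{The offset.} Let $O(w)=\frac12Q(w)+\frac12(\frac w2+H)$. Since
\[
Q(w+1)-Q(w)=\frac{h_J(w+H)-h_J(w)}H=\min\Bigl(1,\frac{w+H+1}{2H}\Bigr),
\]
we have, for all $w,a\ge0$,
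\begin{equation}\label{eq:incr}
O(w+a)-O(w)\le\lambda_a(w):=\frac{aw}{4H}+\frac a2+\frac{a(a+1)}{8H},
\end{equation}
with equality if $w+a\le H$. The bound is affine in $w$, so an exit can compensate for it. Put
\[
E_a(w)=\frac w2+H-\frac{2(1-\eta)}\eta\lambda_a(w).
\]
As $2/\eta=H/A$, for $a<A$ this function has slope in $[1/4,1/2]$ and a positive constant term. Hence it is an exit.

\emph{The MDP.} For each non-final control state $s$, let
\[
s(w)=\max_\alpha\Bigl[(1-\eta)\sum\nolimits_tP(\alpha,t)\,t(w+a_\alpha)+\tfrac\eta2D_{\varphi_\alpha}(w)+\tfrac\eta2E_{a_\alpha}(w)\Bigr],
\]
where $\alpha$ ranges over all moves of $s$. Let $\mathit{acc}(w)=\frac12D_{\mathit{true}}(w)+\frac12(\frac w2+H)$, and define $\mathit{rej}$ in the same way with $D_{\mathit{false}}$. For $w\ge0$, the losses $U_s(w)=O(w)-s(w)$ satisfy $U_{\mathit{acc}}(w)=\one[w\ge H]/(8H)$, $U_{\mathit{rej}}(w)=1/(8H)$, and
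\begin{align*}
U_s(w)&=\min_\alpha\Bigl[c_\alpha(w)+(1-\eta)\sum\nolimits_tP(\alpha,t)\,U_t(w+a_\alpha)\Bigr],\\
c_\alpha(w)&=(1-\eta)\bigl(\lambda_{a_\alpha}(w)-O(w+a_\alpha)+O(w)\bigr)+\frac\eta{8H}\one[w\ge H\text{ or }\neg\varphi_\alpha(w)].
\end{align*}
So $U$ is a minimal expected discounted cost. By \eqref{eq:incr}, all costs are non-negative.

While all claims are true, the play is a computation of the verifier and the weight is at most $TA<H$. The moves then have cost $0$. If $x\in L$, the successful prover thus has loss $0$, and $\PE^{\sup}=O(0)$. If $x\notin L$, every strategy makes a false claim or reaches $\mathit{rej}$ within $T$ moves with probability at least $1/2$. As $(1-\eta)^T\ge1/2$, we get $\PE^{\sup}\le O(0)-\eta/(32H)$.

The number $O(0)=\frac1{8H}+\frac38(H-1)+\frac H2$ is explicit. Take $\theta=O(0)-\eta/(64H)$, and multiply $\theta$ and all weights by $\lceil64H\epsilon/\eta\rceil$. \qed
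\end{proof}

Together with the exact algorithms of \cite{chen13,tacas17,PB19}, this determines the complexity of the non-negative case.

\begin{mycor}
For non-negative binary weights, the threshold problems for maximal partial and conditional expectations are EXPTIME-complete.
\end{mycor}

\para{Unary weights.}
We can no longer enlarge the gap by scaling the weights. Instead, we group the weights into long blocks and make claims about the block number. Let $T=2^n$, let $\Lambda$ be a positive integer, and put $b(w)=\min(\lfloor w/\Lambda\rfloor,T-1)$ for $w\ge0$. Define
\[
a_n(w)=w-2^{n-1}\Lambda,\qquad a_k(w)=|a_{k+1}(w)|-2^{k-1}\Lambda\quad(1\le k<n).
\]
Then $|a_k(w)|$ is the distance from $w$ to the nearest odd multiple of $2^{k-1}\Lambda$ in $[0,T\Lambda]$. Each block $b$ has a sign vector $\sigma(b)\in\{-1,1\}^n$ with $\sigma_k(b)a_k(w)\ge0$ whenever $b(w)=b$. This vector is a reflected binary code of $b$, and $b$ can be recovered from it in polynomial time.

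\begin{mylem}\label{lem:claims}
There is a linear combination $O(w)\ge w/2$ of $1,w,|a_1(w)|,\dots,|a_n(w)|$ with the following property. For each Boolean circuit $\varphi$ on block numbers, there is a gadget $D_\varphi$ with weights in $\{0,1\}$ whose loss $O(w)-D_\varphi(w)$, for $w\ge0$,
\begin{itemize}
\item lies in $[0,w+T\Lambda]$,
\item is $0$ if $b(w)$ satisfies $\varphi$, and
\item is at least $2^{-\Delta}\mathrm{dist}(w,\Lambda\mathbb Z)$ otherwise.
\end{itemize}
Here $\Delta$ is polynomial in $n$ and $|\varphi|$ and independent of $\Lambda$. The gadget and the coefficients of $O$ are computable in time polynomial in $n$, $|\varphi|$ and $\log\Lambda$.
\end{mylem}

\begin{proof}
Let $c_k=4^{k-n}/2$. Start with the exits $P_n=w$ and $N_n=(w+2^{n-1}\Lambda)/2$, and define states $M_k=\max(P_k,N_k)$ and
\[
P_{k-1}=\tfrac12M_k+\tfrac12w,\qquad N_{k-1}=\tfrac14P_k+\tfrac14N_k+\tfrac12\bigl(w+c_k2^{k-3}\Lambda\bigr).
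\]
By downward induction, $P_k-N_k=c_ka_k$ and $M_k=\frac12(P_k+N_k+c_k|a_k|)$. Thus $O=\frac1n\sum_kM_k$ has the stated form. Moreover,
\[
P_k=M_k-c_k[-a_k]^+,\qquad N_k=M_k-c_k[a_k]^+ .
\]
For the literal $\sigma_k=1$, use the average that defines $O$, with $M_k$ replaced by $P_k$. For $\sigma_k=-1$, replace $M_k$ by $N_k$. A true literal has loss $0$. A false literal has loss $c_k|a_k(w)|/n$, which lies between $4^{-n}\mathrm{dist}(w,\Lambda\mathbb Z)/n$ and $w+T\Lambda$.

Write $\varphi$ as a circuit of binary conjunctions and disjunctions over these literals. Implement a disjunction by a choice of the scheduler and a conjunction by a fair coin. The losses are then combined by minimum and by average. So true gates have loss $0$, and the lower bound for false gates at most halves at each level. \qed
\end{proof}

\begin{myprop}\label{prop:pspace}
For every fixed $\epsilon>0$, the $\epsilon$-gap problem for partial expectations is PSPACE-hard in stopping MDPs with weights in $\{0,1\}$.
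\end{myprop}

\begin{proof}
Let $L\in\mathrm{PSPACE}$ and let $x$ be an input. By \cite{CF91}, there are $T=2^n$, with $n$ polynomial in $|x|$, and maps $g_0,\dots,g_{T-1}$ on $\{1,\dots,5\}$ such that $g_b$ is computable from $(x,b)$ in polynomial time and
\[
x\in L\iff g_{T-1}\circ\dots\circ g_0(1)=1 .
\]
We fix an integer $K$ and a multiple $\Lambda$ of $16TK$ below. Put $p=K/\Lambda$ and $\eta=1/(8TK)$.

\emph{The MDP.} It stores a pair $(i,\pi)\in\{1,\dots,5\}\times\{0,1\}$, initially $(1,1)$, and increases the weight in steps of $1$. Each weight $w\ge0$ is a \emph{stop} with probability $p$, independently. At a stop, the scheduler selects a new pair $(j,\pi')$ and thereby makes the following claim about $b=b(w)$:
\begin{itemize}
\item $\pi'=b\bmod2$;
\item $j=i$ if $\pi'=\pi$, and $j=g_b(i)$ otherwise;
\item $j=1$ if $b=T-1$.
\end{itemize}
With probability $\eta$, the MDP then enters the gadget of Lemma~\ref{lem:claims} for this claim. Otherwise it continues. Let $\Delta$ be valid for all of these claims.

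The weight $X$ at which a gadget is entered does not depend on the scheduler. It satisfies $\Pr(X\ge m)=q^m$ for $q=1-p\eta$, and $\E X=8T\Lambda-1$. So $\PE^{\sup}$ equals $\E O(X)$ minus the least expected loss of the checked claim.

To estimate this loss, consider the play as if no claim were ever checked. Its $r$-th claim is the checked one with probability $\eta(1-\eta)^{r-1}$. Say that a \emph{skip} occurs if one of the intervals $[b\Lambda,(b+1)\Lambda)$, $0\le b<T$, contains no stop. This has probability at most $Te^{-K}$. If there is no skip, the first two conditions force $j=g_b\circ\dots\circ g_0(1)$ at all stops in block $b$.

\emph{The case $x\in L$.} The scheduler that obeys the first two conditions has loss $0$ unless a skip occurs. Conditioned on any set of stops below $T\Lambda$, the mean of $X+T\Lambda$ is at most $10T\Lambda$. So the expected loss is at most $10T^2\Lambda e^{-K}$.

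\emph{The case $x\notin L$.} Let $D=\Lambda/(16TK)$. The expected number of stops below $T\Lambda$ is $TK$. The expected number of those at distance less than $D$ from $\Lambda\mathbb Z$ is at most $2DTp=1/8$. Suppose that $Te^{-K}\le1/8$. Then, with probability at least $1/2$, there is no skip, there are at most $4TK$ stops below $T\Lambda$, and all of them have distance at least $D$ from $\Lambda\mathbb Z$. In this event, every scheduler makes a false claim at one of these stops. That claim is the checked one with probability at least $\eta(1-\eta)^{4TK}\ge\eta/2$. So the expected loss is at least
\[
\Gamma=\frac\eta4\,2^{-\Delta}D=\frac{\Lambda}{512\cdot2^\Delta T^2K^2}.
\]

\emph{The threshold.} Choose $K=O(n+\Delta)$ so that $10T^2\Lambda e^{-K}\le\Gamma/2$. This condition does not depend on $\Lambda$, and it implies $Te^{-K}\le1/8$. Then choose $\Lambda$ of polynomial length so that $\Gamma/4\ge\epsilon+1$. Any $\theta$ within $1$ of $\E O(X)-3\Gamma/4$ is positive and separates the two cases with margin $\epsilon$.

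It remains to compute such a $\theta$. For $w\ge0$ and $m=2^{k-1}\Lambda$,
\[
|a_k(w)|=m-w+2\sum_{j=1}^{2^{n-k+1}-1}(-1)^{j+1}[w-jm]^+ .
\]
Since $\E[X-jm]^+=q^{jm}\,\E X$, the expectation of this sum is a finite geometric series with ratio $-q^m$. Its closed form has the denominator $1+q^m\ge1$. Repeated squaring with rounding evaluates it to polynomially many digits in polynomial time. \qed
\end{proof}

Propositions~\ref{prop:exp} and~\ref{prop:pspace}, applied with $2\epsilon$ and combined with Lemma~\ref{lem:transfer}, complete the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Maximal partial and conditional expectations with integer weights can be approximated, but they cannot be compared exactly with a rational number. The cost of approximation depends on the encoding of the weights: it is PSPACE-complete for unary and EXPTIME-complete for binary weights. Our space-efficient algorithm complements that of \cite{PB19}, since its running time is not polynomial in $\log(1/\epsilon)$.

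The undecidability proof uses the maxima in the Bellman equations in an essential way, so it does not decide the status of the Positivity problem. For the exact threshold problem with non-negative unary weights, our bounds leave a gap between PSPACE and EXPTIME. We also do not know whether every MDP with finite value has a computable optimal scheduler.

\begin{thebibliography}{99}
\bibitem{lics18} C.~Baier, N.~Bertrand, C.~Dubslaff, D.~Gburek, O.~Sankur. Stochastic shortest paths and weight-bounded properties in Markov decision processes. LICS 2018.
\bibitem{tacas17} C.~Baier, J.~Klein, S.~Kl\"uppelholz, S.~Wunderlich. Maximizing the conditional expected reward for reaching the goal. TACAS 2017.
\bibitem{balaji19} N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, M.~Shirmohammadi. On the complexity of value iteration. ICALP 2019.
\bibitem{BT91} D.~P. Bertsekas, J.~N. Tsitsiklis. An analysis of stochastic shortest path problems. Math. Oper. Res. 16, 1991.
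\bibitem{BBEK13} T.~Br\'azdil, V.~Bro\v zek, K.~Etessami, A.~Ku\v cera. Approximating the termination value of one-counter MDPs and stochastic games. Inf. Comput. 222, 2013.
\bibitem{soda10} T.~Br\'azdil, V.~Bro\v zek, K.~Etessami, A.~Ku\v cera, D.~Wojtczak. One-counter Markov decision processes. SODA 2010.
\bibitem{CF91} J.-Y. Cai, M.~Furst. PSPACE survives constant-width bottlenecks. Int. J. Found. Comput. Sci. 2, 1991.
\bibitem{chen13} T.~Chen, V.~Forejt, M.~Kwiatkowska, D.~Parker, A.~Simaitis. Automatic verification of competitive stochastic systems. Formal Methods Syst. Des. 43, 2013.
\bibitem{GKR15} S.~Goldwasser, Y.~T. Kalai, G.~N. Rothblum. Delegating computation: interactive proofs for muggles. J. ACM 62, 2015.
\bibitem{GL10} S.~G\"oller, M.~Lohrey. Branching-time model checking of one-counter processes. STACS 2010.
\bibitem{solvency26} Q.~Guilmant, F.~Luca, R.~Mayr, J.~Ouaknine, J.~Worrell. On periodic and aperiodic optimal strategies in solvency games. arXiv:2609.19438, 2026.
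\bibitem{HK15} C.~Haase, S.~Kiefer. The odds of staying on budget. ICALP 2015.
\bibitem{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff, N.~Nisan. Algebraic methods for interactive proof systems. J. ACM 39, 1992.
\bibitem{minsky67} M.~L. Minsky. Computation: Finite and Infinite Machines. Prentice-Hall, 1967.
\bibitem{PB19} J.~Piribauer, C.~Baier. Partial and conditional expectations in Markov decision processes with integer weights. FoSSaCS 2019. arXiv:1902.04538.
\bibitem{icalp20} J.~Piribauer, C.~Baier. On Skolem-hardness and saturation points in Markov decision processes. ICALP 2020.
\bibitem{PB24} J.~Piribauer, C.~Baier. Positivity-hardness results on Markov decision processes. TheoretiCS 3, Article 9, 2024.
\bibitem{puterman} M.~L. Puterman. Markov Decision Processes. Wiley, 1994.
\bibitem{SS95} H.~T. Siegelmann, E.~D. Sontag. On the computational power of neural nets. J. Comput. Syst. Sci. 50, 1995.
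\bibitem{yarotsky17} D.~Yarotsky. Error bounds for approximations with deep ReLU networks. Neural Networks 94, 2017.
\end{thebibliography}

\appendix
\section{Preprocessing}\label{app:pre}

\begin{proof}[of Lemma~\ref{lem:pre}]
We disregard the end components $\goal$ and $\fail$. Since $\PE^{\sup}$ is finite, no end component has a scheduler under which the weight is almost surely unbounded above \cite[Sect.~3]{PB19}. In particular, every maximal end component has maximal mean payoff at most $0$. Linear programming \cite{puterman} then gives a vector $u$ with
\[
u_s\ge\wgt(s,\alpha)+\sum\nolimits_tP(s,\alpha,t)u_t
\]
for all pairs $(s,\alpha)$ in maximal end components. Call a pair \emph{tight} if equality holds. The mean payoff of a recurrent class of a memoryless scheduler is minus the average slack of its pairs. So it is non-negative only if all of its pairs are tight.

Let $Z$ be an end component that is maximal among those consisting of tight pairs. Choosing its actions uniformly gives an irreducible Markov chain with mean payoff $0$. The weights accumulated between successive visits to a state $z\in Z$ are independent and identically distributed with mean $0$. They must vanish, because otherwise their partial sums would almost surely be unbounded above. Hence all cycles of $Z$ have weight $0$. All paths in $Z$ from $s$ to $z$ therefore have the same weight $d_s$, and $|d_s|\le|S|W$. The function $u_s-d_s$ is harmonic for the chain and thus constant on $Z$.

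Modify all these components $Z$ simultaneously. Each $s\in Z\setminus\{z\}$ gets a single action, which leads to $z$ with weight $d_s$. The actions of $z$ are replaced by an action leading to $\fail$ and by a copy of each pair $(s,\alpha)$ with $s\in Z$ that does not belong to $Z$. The copy has weight $\wgt(s,\alpha)-d_s$. Inside $Z$, a scheduler can stay forever or reach any state almost surely, and the weight is determined by the state. So all values $\PE^{\sup}_s[b]$ are preserved.

The moves to $z$ are tight, and copies have the same slack as their originals. A recurrent class of non-negative mean payoff in the new MDP would thus yield an end component of tight pairs in $\cM$ that contains a pair outside all components $Z$. This contradicts their maximality. \qed
\end{proof}

\section{Verifiers for Exponential Time}\label{app:gkr}

\begin{proof}[of Lemma~\ref{lem:gkr}, following \cite{GKR15}]
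The tableau of a machine for $L$ gives a layered NAND circuit that decides $x$. It has at most $2^m$ layers of $2^m$ gates, where $m$ is polynomial in $|x|$. Its wiring and the values of layer $0$ are computable in polynomial space. Let $\mathbb F$ be a field of characteristic $2$ with $10m2^m\le|\mathbb F|\le20m2^m$.

Let $f_t:\mathbb F^m\to\mathbb F$ be the multilinear extension of the values in layer $t$. Let $W_t(r,a,b)$ be the multilinear extension of the predicate that gate $r$ of layer $t$ has the inputs $a$ and $b$. Then
\[
f_t(r)=\sum_{a,b\in\{0,1\}^m}W_t(r,a,b)\bigl(1-f_{t-1}(a)f_{t-1}(b)\bigr),
\]
since both sides are multilinear in $r$ and agree on $\{0,1\}^m$.

The verifier keeps one assertion $f_t(r)=y$, starting with the assertion that the output gate has value $1$. It applies the sum-check protocol \cite{LFKN92} to the displayed sum, whose summand has degree at most $2$ in each of its $2m$ variables. This leaves a check that involves $f_{t-1}$ at two points $a,b\in\mathbb F^m$. The prover supplies a polynomial of degree at most $m$ and asserts that it is $\zeta\mapsto f_{t-1}(a+\zeta(b-a))$. The verifier uses its values at $0$ and $1$ for the check. It then draws $\zeta\in\mathbb F$ uniformly and continues with the assertion at $\zeta$. It evaluates $W_t$, and finally $f_0$, by summing over the Boolean cube.

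All of this takes polynomial space and exponential time, and all random choices are public. An honest prover is always accepted. In each layer, a false assertion passes the checks and turns into a true one with probability at most $(4m+m)/|\mathbb F|$. The total error is at most $1/2$. Placing $x$ and the head position in the finite control gives a verifier of the required form. \qed
\end{proof}

\end{document}
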